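\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\C}{\mathbb C}
\newcommand{\MM}{\mathfrak M}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\BB}{\mathcal B}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\wt}{\operatorname{wt}}

\title[Cyclic exponents]{Cyclic exponents in spectral decomposition of fusion chains:\\ Arbitrary Lie algebras and representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The kernels of the powers of all the Chevalley generators of an untwisted affine Lie algebra are studied on tensor products of evaluation modules. Their intersections are spaces of conformal blocks. We determine exactly when a weight space has a basis adapted to all of these kernels, so that one statistic on one basis gives the fusion numbers for all levels and all boundary weights. In particular, such a basis exists in the $m$th tensor power of every irreducible module of every simple Lie algebra of rank $r$ as soon as $m\ge r$. No affine crystal is needed, and the bound is sharp. As an application we determine when Kostant's freeness theorem holds for a loop group, and we compute the generalized exponents when it does.
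\end{abstract}

\maketitle

\section{Introduction}

In solvable lattice models, dimensions of spaces of states are usually found by counting paths. For the $\widehat{sl}_n$ model built on the crystal $B_l$ of the $l$th symmetric power, the number of restricted configurations of length $m$ and level $k\ge l$, with boundary weights $\Lambda$ and $\Lambda+\mu$, is
\begin{equation}\label{eq:rule}
\bigl|\{b\in B \mid \wt(b)=\mu,\ \varepsilon_i(b)\le\langle h_i,\Lambda\rangle\ \text{for } i=0,1,\dots,r\}\bigr|,
\end{equation}
where $B=B_l^{\otimes m}$ and $r=n-1$ (see, e.g., \cite{SS}). The numbers $\varepsilon_1,\dots,\varepsilon_r$ make sense for any finite-dimensional module $V$ of any simple Lie algebra $\g$ of rank $r$. They are called the {\it exponents}, and they have the following properties.
\begin{itemize}
\item[(i)] $V$ has a basis in which $\varepsilon_i(b)$ is the largest $a$ with $e_i^ab\ne0$, and each $\ker e_i^a$ is spanned by basis vectors \cite{GZ,M,Ka2}.
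\item[(ii)] With $i=0$ omitted, (\ref{eq:rule}) is a tensor product multiplicity \cite{PRV}.
\item[(iii)] For $sl_m$, sorting tableaux by their exponents gives the spectral decomposition of the Kostka numbers of Kirillov, Kuniba and Nakanishi \cite{KKN}. In weight zero the exponents are the local energies of a fusion vertex model. A linear function of them gives the Kostka--Foulkes polynomial $K_{\lambda,(l^m)}(q)$, that is, the degrees of the generators of Kostant's free module of covariants \cite{Ko2}.
\end{itemize}

The remaining exponent $\varepsilon_0$ is much less accessible. Affine crystals supply it for Kirillov--Reshetikhin modules and their tensor products, but most $\g$-modules are not of this form. The depth rule of Gepner and Witten \cite{GW} suggests using the operator $e_0=f_\theta$ directly. Walton \cite{W} conjectured, and Feingold and Fredenhagen \cite{FF} proved, that a fusion coefficient is the dimension of the common kernel of suitable powers of $e_0,\dots,e_r$. However, Kirillov, Mathieu, S\'en\'echal and Walton \cite{KMSW} had observed that the usual bases in (i) are not adapted to $e_0$. This leaves the question of when {\it some\/} basis is. A related combinatorial result is due to Adin, Reiner and Roichman \cite{ARR}. They showed that the descent sets of standard tableaux of a given straight shape have a cyclic extension if and only if the shape is not a hook.

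We answer the question for every $\g$, every finite-dimensional irreducible module of its loop algebra, and every weight. There are two groups of results.

The first (Sections \ref{sec:decom} and \ref{sec:long}) extends (i) and (ii). The obstruction to an adapted basis is an explicit finite list of fusion numbers of low level (Theorem \ref{thm:main}). For a single module it is often nonzero, but it disappears on long chains. For {\it every\/} dominant weight $\lambda$ and every $m\ge r$, the tensor product of $m$ copies of $V_\lambda$ at distinct points has an adapted basis, and $r$ cannot be lowered (Theorem \ref{thm:long}). Hence (\ref{eq:rule}) holds on $B(\lambda)^{\otimes m}$, at all levels $k\ge(\lambda,\theta)$, for a suitable function $\varepsilon_0$ (Corollary \ref{cor:eps}). The theorem of \cite{ARR} for straight shapes is the case of one site and the zero weight of a partition of $n$ (Example \ref{ex:arr}).

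The second (Section \ref{sec:kostant}) extends (iii). The conformal blocks of all levels on a pointed elliptic curve form a module over a polynomial ring of theta functions. We show that it is free exactly when the zero weight space has an adapted basis. The degrees of its generators are then given by a linear function of the $r+1$ exponents (Theorem \ref{thm:kostant}).

The main step is Proposition \ref{prop:coh}. It uses the canonical basis to identify the cohomology of a finite complex of kernels with Lie algebra homology, which Teleman \cite{T1} computed. The passage from cohomology to bases is the splitting criterion of Horrocks \cite{H}, applied to filtrations as in Klyachko's work \cite{Kl}.

We prove that $\varepsilon_0$ exists and determine its joint distribution with the other exponents. We do not give a combinatorial rule for its value on an individual element, and we construct no operator $\tilde e_0$. The Yangian interpretation asked for in \cite{KKN} is not addressed here.

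\section{Fusion numbers and the Borel--Weil--Bott theorem}

This section fixes the notation and recalls two known theorems.

\subsection{Chains}
Let $\g$ be a complex simple Lie algebra of rank $r$, with highest root $\theta$ normalized by $(\theta,\theta)=2$, and let $\rho$ be the half sum of the positive roots. Put $I=\{0,1,\dots,r\}$. The algebra $\widehat\g=\g[t,t^{-1}]\oplus\C c$ has Chevalley generators $e_i,f_i,h_i$ $(i\in I)$, with $e_0=f_\theta\otimes t$ and $f_0=e_\theta\otimes t^{-1}$. Write $c=\sum_i a_ih_i$ and $h^\vee=\sum_i a_i$.

Let $\widehat P=\bigoplus_{i\in I}\mathbb Z\Lambda_i$. For $\Lambda\in\widehat P$ we put $\Lambda(i)=\langle h_i,\Lambda\rangle$, and we denote its level by $|\Lambda|=\sum_i a_i\Lambda(i)$ and its classical part by $\overline\Lambda$. We write $\Lambda\le\Lambda'$ if $\Lambda(i)\le\Lambda'(i)$ for all $i$. Weights of $\g$ are regarded as elements of level zero. For $J\subset I$ put $\Lambda_J=\sum_{i\in J}\Lambda_i$.

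Let $\vec\lambda=(\lambda_1,\dots,\lambda_m)$ be dominant weights of $\g$, and let $z_1,\dots,z_m\in\C^\times$ be distinct. We call the tensor product of evaluation modules
\[
V=V_{\lambda_1}(z_1)\otimes\cdots\otimes V_{\lambda_m}(z_m)
\]
a {\it chain}. The chains are precisely the finite-dimensional irreducible $\g[t,t^{-1}]$-modules. The weight spaces of $V$ are denoted by $V[\mu]$, and we put $k_0=\max_s(\lambda_s,\theta)$.

\subsection{Fusion numbers}
Let $k\ge0$. A dominant weight $\lambda$ of $\g$ is {\it $k$-regular\/} if $(\lambda+\rho,\alpha)\notin(k+h^\vee)\mathbb Z$ for every root $\alpha$. In that case the affine Weyl group at level $k+h^\vee$ carries $\lambda+\rho$ to $\lambda^{(k)}+\rho$ for a unique dominant $\lambda^{(k)}$ with $(\lambda^{(k)},\theta)\le k$. The element that does so has length
\[
\ell_k(\lambda)=\sum_{\alpha>0}\left\lfloor\frac{(\lambda+\rho,\alpha)}{k+h^\vee}\right\rfloor .
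\]
Since $(\rho,\theta)=h^\vee-1$, there are three possibilities.
\begin{itemize}
\item[(a)] If $(\lambda,\theta)\le k$, then $\lambda$ is $k$-regular, $\ell_k(\lambda)=0$ and $\lambda^{(k)}=\lambda$.
\item[(b)] If $(\lambda,\theta)=k+1$, then $\lambda$ is not $k$-regular.
\item[(c)] If $(\lambda,\theta)>k+1$, then $\lambda$ is not $k$-regular or $\ell_k(\lambda)\ge1$.
\end{itemize}
We call $\vec\lambda$ $k$-regular if every $\lambda_s$ is, and we put $\ell_k(\vec\lambda)=\sum_s\ell_k(\lambda_s)$.

\begin{defn}
Suppose that $\Lambda,\Lambda'$ are dominant of the same level $k$, that $\vec\lambda$ is $k$-regular, and that $j=\ell_k(\vec\lambda)$. Then $N^j_{\Lambda,\Lambda'}$ is the multiplicity of $\overline{\Lambda'}$ in the level $k$ fusion product of $\overline\Lambda,\lambda_1^{(k)},\dots,\lambda_m^{(k)}$. In all other cases $N^j_{\Lambda,\Lambda'}=0$.
\end{defn}

Thus for $k\ge k_0$ the number $N^0_{\Lambda,\Lambda'}$ counts the configurations of the restricted face model with edge representations $\lambda_1,\dots,\lambda_m$, and it vanishes for $k<k_0$. For $j>0$ the number $N^j_{\Lambda,\Lambda'}$ vanishes unless $0\le k\le k_0-2$.

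Let $L(\Lambda)$ be the integrable module with highest weight $\Lambda$. Let $G$ be the simply connected group of $\g$, and let $\MM$ be the stack of $G$-bundles on a complex elliptic curve $E$ with distinct marked points $p_1,\dots,p_m$. Denote by $\LL$ the positive generator of $\operatorname{Pic}\MM$. Let $\VV$ be the tensor product over $s$ of the vector bundles on $\MM$ associated to $V_{\lambda_s}$ at $p_s$.

\begin{thm}[Teleman \cite{T1,T2}]\label{thm:teleman}
Let $k\ge0$ and $j\ge0$.

(i) For dominant $\Lambda,\Lambda'$ of level $k$, and any choice of the distinct points $z_s$,
\[
\dim H_j\bigl(\g[t^{-1}],\g;\ L(\Lambda)\otimes V\otimes V_{\overline{\Lambda'}}^*(\infty)\bigr)=N^j_{\Lambda,\Lambda'}.
\]

(ii) $\dim H^j(\MM,\LL^k\otimes\VV)=\sum_{|\Lambda|=k}N^j_{\Lambda,\Lambda}$.
\end{thm}

Teleman states (i) in the dual form, for cohomology. In (ii) we have expressed the dimension of the genus one blocks by the factorization rule.

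\subsection{Canonical bases}
Let $\uu$ be the Lie algebra generated by $f_0,\dots,f_r$, and put $U=U(\uu)$. For $J\subsetneq I$, let $\g_J$ be generated by all the $h_i$ and by the $e_i,f_i$ with $i\in J$. It is finite-dimensional and reductive. Let $\uu_J=\uu\cap\g_J$.

\begin{thm}[\cite{M,Ka1,Ka2,Lu}]\label{thm:canonical}
(i) For $J\subsetneq I$, the module $V$ has a basis of weight vectors such that each $\ker e_i^a$ $(i\in J)$ is spanned by a part of it. For $J=\{1,\dots,r\}$ the basis can be indexed by the crystal $B(\lambda_1)\otimes\cdots\otimes B(\lambda_m)$, in such a way that $\varepsilon_i(b)=\max\{a\mid e_i^ab\ne0\}$.

(ii) $U$ has a basis such that each left ideal $Uf_i^a$ $(i\in I)$ is spanned by a part of it.
\end{thm}

These are the dual canonical basis and the canonical basis at $q=1$.

\section{Spectral decomposition}\label{sec:decom}

\subsection{Cyclic exponents}
Fix a chain $V$ and a weight $\mu$. For $i\in I$ put
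\[
F_i(a)=\{v\in V[\mu]\mid e_i^{a+1}v=0\}\quad(a\ge0),\qquad F_i(a)=0\quad(a<0).
\]
For $J\subset I$ and $\Lambda\in\widehat P$ put $F_J(\Lambda)=\bigcap_{i\in J}F_i(\Lambda(i))$, with $F_\emptyset(\Lambda)=V[\mu]$.

\begin{defn}
A basis $\BB$ of $V[\mu]$ is {\it good\/} if every $F_i(a)$, $i\in I$, is spanned by a part of $\BB$. The {\it cyclic exponents\/} of $b\in\BB$ are the numbers $d_i(b)=\max\{a\mid e_i^ab\neq0\}$, $i\in I$. We put
\[
d(b)=\sum_{i\in I}d_i(b)\Lambda_i,\qquad \BB_d=\{b\in\BB\mid d(b)=d\}.
\]
\end{defn}

If $\BB$ is good, then $F_I(\Lambda)$ has the basis $\{b\mid d(b)\le\Lambda\}$. By Theorem \ref{thm:canonical} (i), any $r$ of the $r+1$ filtrations have a common adapted basis. The problem is to treat all of them together.

\subsection{The complex of kernels}
For $\Lambda\in\widehat P$ consider the complex
\[
C^0(\Lambda)\to C^1(\Lambda)\to\cdots\to C^r(\Lambda),\qquad C^j(\Lambda)=\bigoplus_{|J|=r-j}F_J(\Lambda).
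\]
Its differential is the sum of the inclusions $F_J\subset F_{J\setminus\{i\}}$ with the usual alternating signs. Denote its cohomology by $H^j(\Lambda)$. Clearly $H^0(\Lambda)=F_I(\Lambda)$.

\begin{lem}\label{lem:horrocks}
$V[\mu]$ has a good basis if and only if $H^j(\Lambda)=0$ for all $\Lambda\in\widehat P$ and all $0<j<r$.
\end{lem}

\begin{proof}
Let $S=\C[x_0,\dots,x_r]$, graded by $\widehat P$, and let $\mathfrak m=(x_0,\dots,x_r)$. Consider the finitely generated graded module
\[
R=\bigoplus_{\Lambda}F_I(\Lambda)\,x^\Lambda\subset V[\mu]\otimes S .
\]
A good basis $\BB$ gives the $S$-basis $\{b\,x^{d(b)}\}$ of $R$. Conversely, let $\{b\,x^{d(b)}\}$ be a homogeneous $S$-basis of $R$. Then $\{b\mid d(b)\le\Lambda\}$ is a basis of $F_I(\Lambda)$ for every $\Lambda$. Taking all the coordinates of $\Lambda$ large, or all but one, we see that the vectors $b$ form a good basis. So a good basis exists if and only if $R$ is free.

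If we invert the $x_i$ with $i\notin J$, the part of degree $\Lambda$ of $R$ becomes $F_J(\Lambda)$. Hence $F_I(\Lambda)\to C^\bullet(\Lambda)$ is the part of degree $\Lambda$ of the \v Cech complex computing the local cohomology of $R$. This gives
\[
H^0_{\mathfrak m}(R)=H^1_{\mathfrak m}(R)=0,\qquad H^{j+1}_{\mathfrak m}(R)_\Lambda=H^j(\Lambda)\quad(j\ge1).
\]
By the Auslander--Buchsbaum formula, $R$ is free if and only if $H^j_{\mathfrak m}(R)=0$ for all $j\le r$.
\end{proof}

\subsection{Cohomology of the complex}
We will use twice the following elementary fact. For a finite set $T$, the complex with one basis vector for each subset of $T$ and the simplicial differential is exact unless $T$ is empty.

\begin{lem}\label{lem:nondominant}
If $\Lambda$ or $\Lambda+\mu$ is not dominant, then $H^j(\Lambda)=0$ for $0\le j<r$.
\end{lem}

\begin{proof}
There is an $i$ with $\Lambda(i)<0$ or $\Lambda(i)+1\le-\mu(i)$. In both cases $F_i(\Lambda(i))=0$; in the second this is because $e_i^a$ is injective on $V[\mu]$ for $0\le a\le-\mu(i)$. So only the sets $J\subset I\setminus\{i\}$ contribute to $C^\bullet(\Lambda)$.

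Take the basis of Theorem \ref{thm:canonical} (i) for $I\setminus\{i\}$. For a basis vector $b$ of weight $\mu$ put $T(b)=\{i'\ne i\mid b\in F_{i'}(\Lambda(i'))\}$. Then $b\in F_J(\Lambda)$ if and only if $J\subset T(b)$. Therefore $C^\bullet(\Lambda)$ is the direct sum over $b$ of the complexes of subsets of $T(b)$. Such a summand is exact unless $T(b)=\emptyset$, and then it lies in degree $r$.
\end{proof}

Until Proposition \ref{prop:coh} we assume that $\Lambda$ and $\Lambda+\mu$ are dominant. For $J\subset I$ put
\[
M_J=U\Big/\sum_{i\in J}Uf_i^{\Lambda(i)+1},
\]
graded by $\widehat P$ so that the image of $1$ has weight $\Lambda$. Then $M_I=L(\Lambda)$ \cite[Corollary 10.4]{Kac}. Put $P_j=\bigoplus_{|J|=r-j}M_J$. The projections $M_J\to M_{J\cup\{i\}}$, with alternating signs, give a complex
\begin{equation}\label{eq:res}
P_r\to P_{r-1}\to\cdots\to P_0\to L(\Lambda)\to0 .
\end{equation}

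\begin{lem}\label{lem:exact}
The complex (\ref{eq:res}) is exact at $P_{r-1},\dots,P_0$ and $L(\Lambda)$.
\end{lem}

\begin{proof}
For an element $b$ of the basis of Theorem \ref{thm:canonical} (ii), put $T(b)=\{i\in I\mid b\notin Uf_i^{\Lambda(i)+1}\}$. The elements $b$ with $J\subset T(b)$ give a basis of $M_J$, and the others vanish in $M_J$. So (\ref{eq:res}) is the direct sum over $b$ of the complexes of subsets of $T(b)$. Such a summand is exact unless $T(b)=\emptyset$, and then it lies in $P_r$.
\end{proof}

Let $V^\vee$ be the dual space of $V$, made into a module by the anti-involution that exchanges $e_i$ and $f_i$ for all $i\in I$. It is the chain with the same weights $\lambda_s$ at the points $z_s^{-1}$. For a $\widehat P$-graded $\uu$-module $M$ put
\[
\mathcal T_j(M)=H_j(\uu,M\otimes V^\vee)[\Lambda+\mu].
\]

\begin{lem}\label{lem:acyclic}
(i) The complex $\mathcal T_0(P_\bullet)$ is dual to $C^\bullet(\Lambda)$.

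(ii) $\mathcal T_j(M_J)=0$ for $j>0$ and $J\subsetneq I$.

(iii) $\dim\mathcal T_j(L(\Lambda))=N^j_{\Lambda,\Lambda+\mu}$.
\end{lem}

\begin{proof}
(i) The map $v\mapsto1\otimes v$ identifies $H_0(\uu,M_J\otimes V^\vee)$ with
\[
V^\vee\Big/\sum_{i\in J}f_i^{\Lambda(i)+1}V^\vee .
\]
The transpose of $f_i$ on $V^\vee$ is $e_i$ on $V$. Hence the dual of $\mathcal T_0(M_J)$ is $F_J(\Lambda)$, and the projections are dual to the inclusions.

(ii) Let $L_J$ be the finite-dimensional irreducible $\g_J$-module with highest weight $\Lambda$. Then $M_J=U\otimes_{U(\uu_J)}L_J$. By the tensor identity and Shapiro's lemma,
\[
H_j(\uu,M_J\otimes V^\vee)=H_j(\uu_J,L_J\otimes V^\vee).
\]
Now $L_J\otimes V^\vee$ is a finite-dimensional semisimple $\g_J$-module. By Kostant's theorem \cite{Ko1}, the weights of its $j$th $\uu_J$-homology are the images of $\g_J$-dominant weights under the dot action of Weyl group elements of length $j$. For $j>0$ none of them is dominant, whereas $\Lambda+\mu$ is.

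(iii) Write $\uu=\mathfrak n_-\ltimes\uu'$ with $\uu'=t^{-1}\g[t^{-1}]$, and let $\eta=\overline\Lambda+\mu$. Each $Y_q=H_q(\uu',L(\Lambda)\otimes V^\vee)$ is a sum of finite-dimensional $\g$-modules. By Kostant's theorem again, $H_p(\mathfrak n_-,Y_q)$ has no weight $\eta$ for $p>0$. The Hochschild--Serre spectral sequence therefore gives
\begin{align*}
\mathcal T_j(L(\Lambda))&=H_0(\mathfrak n_-,Y_j)[\eta]=(Y_j\otimes V_\eta^*)_\g\\
&=H_j\bigl(\g[t^{-1}],\g;\ L(\Lambda)\otimes V^\vee\otimes V_\eta^*(\infty)\bigr).
\end{align*}
Apply Theorem \ref{thm:teleman} (i) to the chain $V^\vee$.
\end{proof}

\begin{prop}\label{prop:coh}
For every $\Lambda\in\widehat P$ and $0\le j<r$,
\[
\dim H^j(\Lambda)=N^j_{\Lambda,\Lambda+\mu}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:nondominant} we may assume that $\Lambda$ and $\Lambda+\mu$ are dominant. By Lemma \ref{lem:exact} we can continue (\ref{eq:res}) to the left, using graded free $U$-modules, to a resolution of $L(\Lambda)$. All its terms are acyclic for $\mathcal T_0$, by Lemma \ref{lem:acyclic} (ii). So this resolution computes $\mathcal T_j(L(\Lambda))$. For $j<r$ the added terms play no role, and the claim follows from Lemma \ref{lem:acyclic} (i) and (iii).
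\end{proof}

The case $j=0$, $m=1$, $|\Lambda|\ge k_0$ is the formula of \cite{W,FF}.

\subsection{The criterion}
We can now state the main result of this section.

\begin{thm}\label{thm:main}
Let $V$ be a chain and $\mu$ a weight.

(i) $V[\mu]$ has a good basis if and only if
\begin{equation}\label{eq:crit}
N^j_{\Lambda,\Lambda+\mu}=0\qquad\text{for all }\ 0<j<r,\quad 0\le|\Lambda|\le k_0-2 .
\end{equation}
In particular, its existence does not depend on the points $z_s$.

(ii) If $\BB$ is a good basis, then for all $\Lambda,d\in\widehat P$,
\begin{align}
N^0_{\Lambda,\Lambda+\mu}&=\bigl|\{b\in\BB\mid d(b)\le\Lambda\}\bigr|,\label{eq:count}\\
|\BB_d|&=\sum_{J\subset I}(-1)^{|J|}\,N^0_{d-\Lambda_J,\ d-\Lambda_J+\mu}.\label{eq:alt}
\end{align}
\end{thm}

\begin{proof}
Part (i) follows from Lemma \ref{lem:horrocks} and Proposition \ref{prop:coh}. Formula (\ref{eq:count}) is the case $j=0$ of that proposition, and (\ref{eq:alt}) follows from it by inclusion--exclusion.
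\end{proof}

Thus, under (\ref{eq:crit}), the alternating sums (\ref{eq:alt}) are nonnegative and add up to $\dim V[\mu]$. This is the affine form of the spectral decomposition of the Kostka numbers in \cite{KKN}.

\section{Exponents of long chains}\label{sec:long}

\subsection{Good chains}
We call a chain {\it good\/} if all its weight spaces have good bases.

\begin{prop}\label{prop:good}
A chain is good if and only if there is no $k\ge0$ such that $\vec\lambda$ is $k$-regular and $0<\ell_k(\vec\lambda)<r$.
\end{prop}

\begin{proof}
If there is no such $k$, then (\ref{eq:crit}) holds for all $\mu$. Suppose that there is one, and put $j=\ell_k(\vec\lambda)$. The level $k$ fusion product of the $\lambda_s^{(k)}$ is not zero, since quantum dimensions are positive. If $\mu$ occurs in it, then $N^j_{k\Lambda_0,k\Lambda_0+\mu}\neq0$, and (\ref{eq:crit}) fails.
\end{proof}

\begin{thm}\label{thm:long}
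(i) If at least $r$ of the weights $\lambda_s$ satisfy $(\lambda_s,\theta)\ge k_0-1$, then the chain is good. In particular, $V_\lambda(z_1)\otimes\cdots\otimes V_\lambda(z_m)$ is good for every $\lambda$ and every $m\ge r$.

(ii) The chain of $m$ adjoint representations is not good for $1\le m<r$. Its zero weight space has no good basis.
\end{thm}

\begin{proof}
(i) If $k\ge k_0$, then $\ell_k(\vec\lambda)=0$. If $k=k_0-1$, then $\vec\lambda$ is not $k$-regular. Let $k\le k_0-2$ and let $\vec\lambda$ be $k$-regular. Each of the $r$ given weights has $(\lambda_s,\theta)\ge k+1$, hence $\ell_k(\lambda_s)\ge1$. So $\ell_k(\vec\lambda)\ge r$, and Proposition \ref{prop:good} applies.

(ii) At $k=0$ the simple reflection $s_0$ carries $\rho$ to $\theta+\rho$. So $\theta$ is $0$-regular, $\ell_0(\theta)=1$ and $\theta^{(0)}=0$. Hence $N^m_{0,0}=1$.
\end{proof}

\begin{cor}\label{cor:eps}
Let the chain be good, and let $B=B(\lambda_1)\otimes\cdots\otimes B(\lambda_m)$ be its $\g$-crystal. There is a function $\varepsilon_0:B\to\mathbb Z_{\ge0}$ such that (\ref{eq:rule}) equals the fusion number $N^0_{\Lambda,\Lambda+\mu}$ for all $\mu$ and all dominant $\Lambda$ of level at least $k_0$.
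\end{cor}

\begin{proof}
Fix $\mu$. A good basis $\BB$ and the basis of Theorem \ref{thm:canonical} (i) are both adapted to $F_1,\dots,F_r$. By inclusion--exclusion they contain the same number of vectors with any given values of the exponents $1,\dots,r$. Choose a bijection from the elements of $B$ of weight $\mu$ to $\BB$ that carries $\varepsilon_i$ to $d_i$ for $i\ge1$. Let $\varepsilon_0$ be the pullback of $d_0$, and use (\ref{eq:count}).
\end{proof}

Take $B=B(\lambda)^{\otimes r}$ and use the associativity of fusion. We find that the configurations of $rL$ steps in the restricted model of $V_\lambda$, starting at $\Lambda$, are counted by the sequences $(b_1,\dots,b_L)\in B^L$ with
\[
\varepsilon_i(b_p)\le\langle h_i,\ \Lambda+\wt(b_1)+\cdots+\wt(b_{p-1})\rangle\qquad(i\in I,\ 1\le p\le L).
\]
So, for any $\g$ and $\lambda$, one space of paths serves for all levels.

\begin{exm}\label{ex:octet}
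Let $\g=sl_3$ and $\mu=0$. For one adjoint representation, the spaces $F_i(0)$ are the three lines $\alpha_i=0$ in the Cartan subalgebra, so there is no good basis. For two adjoint representations the chain is good, and $\dim V[0]=10$. With $i\ne j$, the numbers $N^0_{\Lambda,\Lambda}$ of levels $2$ and $3$ are
\[
\begin{array}{c|ccccc}
\Lambda&2\Lambda_i&\Lambda_i+\Lambda_j&3\Lambda_i&2\Lambda_i+\Lambda_j&\Lambda_0+\Lambda_1+\Lambda_2\\ \hline
N^0_{\Lambda,\Lambda}&1&2&1&3&7
\end{array}
\]
By (\ref{eq:alt}),
\[
\sum_{b\in\BB}x^{d(b)}=x_0^2+x_1^2+x_2^2+2(x_0x_1+x_0x_2+x_1x_2)+x_0x_1x_2 .
\]
\end{exm}

\subsection{A single site}
If $r\ge2$ and $\lambda-\theta$ is dominant, then $V_\lambda(z)$ is not good. Indeed, for $k=(\lambda,\theta)-2$ the reflection $s_0$ gives $\lambda^{(k)}=\lambda-\theta$ and $\ell_k(\lambda)=1$. So the difficulty met in \cite{KMSW} cannot be removed by a change of basis. On the other hand, many single modules are good.

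\begin{cor}\label{cor:single}
Let $\g$ be simply laced. If at least $r$ positive roots $\alpha$ satisfy $(\lambda,\alpha)=(\lambda,\theta)$, then $V_\lambda(z)$ is good.
\end{cor}

\begin{proof}
Let $\lambda$ be $k$-regular with $\ell_k(\lambda)>0$, so that $(\lambda+\rho,\theta)>k+h^\vee$. Join such a root $\alpha$ to $\theta$ by adding simple roots one at a time. Along the way $(\lambda,\cdot)$ is constant, so $(\lambda+\rho,\cdot)$ runs through consecutive integers. None of them equals $k+h^\vee$. Hence $(\lambda+\rho,\alpha)>k+h^\vee$, and $\ell_k(\lambda)\ge r$.
\end{proof}

\begin{exm}
For $sl_n$, the corollary applies to a partition with $n$ parts (zeros allowed) whose first $a$ parts are equal and whose last $b$ parts are equal, provided that $a+b\le n$ and $ab\ge n-1$. This includes all rectangles, and also shapes such as $(2,2,1,0,0)$. For $E_8$, it applies to all multiples of the highest weight of the $3875$-dimensional module, for which there are $14$ such roots.
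\end{exm}

\begin{exm}\label{ex:arr}
Let $\g=sl_n$, $m=1$, $\mu=0$, and let $\lambda$ be a partition of $n$. Suppose that $\lambda$ is $k$-regular with $\ell_k(\lambda)>0$. Put $\beta=\lambda+(n-1,\dots,1,0)$. We reach the fundamental alcove by replacing pairs of entries $x>y+k+n$ by $y+k+n$ and $x-k-n$. This keeps the entries nonnegative, so the result $\beta'$ comes from a partition of $n$.

If that partition is not $(1^n)$, then the entries of $\beta'$ lie in $[0,k+n)$. Since $\beta$ has the same residues and the same sum, $\beta=\beta'$, a contradiction. So $\beta'=(n,\dots,1)$. It follows that $k=0$, and that $\beta$ is obtained by replacing $n$ by $0$ and some $j<n$ by $j+n$. Thus $\lambda=(j+1,1^{n-1-j})$ and $\ell_0(\lambda)=j$.

By Theorem \ref{thm:main}, $V_\lambda[0]$ has a good basis if and only if $\lambda$ is not one of these hooks with $0<j<n-1$. The exponents here are $0$ or $1$, and the sets $\{i\ge1\mid d_i(b)=0\}$ are distributed as the descent sets of the standard tableaux of shape $\lambda$. A cyclic permutation matrix permutes $e_0,\dots,e_{n-1}$ up to scalars. So the distribution of the sets $\{i\in I\mid d_i(b)=0\}$ is invariant under rotation. For $\lambda$ not a hook these are the cyclic descent sets of \cite{ARR}.
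\end{exm}

\section{Generalized exponents of the loop group}\label{sec:kostant}

\subsection{The module of covariants}
We return to the elliptic curve of Theorem \ref{thm:teleman} (ii), and put
\[
A=\bigoplus_{k\ge0}H^0(\MM,\LL^k),\qquad Q^j=\bigoplus_{k\in\mathbb Z}H^j(\MM,\LL^k\otimes\VV).
\]
The stack $\MM$ is the analogue for the loop group of the adjoint quotient stack $\g/G$. The ring $A$ plays the role of $\C[\g]^G$, and the $A$-module $Q^0$ that of the covariants $(\C[\g]\otimes V)^G$. The graded pieces of $Q^0$ are the spaces of conformal blocks on $(E;p_1,\dots,p_m)$.

We use the following known facts \cite{Lo,FM}; see \cite[Section 1]{D} for their formulation on the stack. The ring $A$ is a polynomial ring $\C[\vartheta_0,\dots,\vartheta_r]$ with $\deg\vartheta_i=a_i$. The common zero locus of the $\vartheta_i$ is the unstable locus, which has codimension $r+1$ in the smooth stack $\MM$.

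\begin{lem}\label{lem:negative}
$H^j(\MM,\LL^k\otimes\VV)=0$ for all $k<0$ and all $j$.
\end{lem}

\begin{proof}
Choose $p\in E$ different from the $p_s$, and a dominant coweight $\gamma$ whose Schubert variety in the affine Grassmannian has dimension greater than $j$. Let $\mathfrak H$ be the Hecke stack of pairs of bundles identified away from $p$, with relative position at most $\gamma$ at $p$. The projections $\pi_1,\pi_2:\mathfrak H\to\MM$ are locally trivial, and their fibres are Schubert varieties of that dimension. These are projective, have rational singularities, and satisfy $H^{>0}(\mathcal O)=0$ \cite[Chapter 8]{Ku}. Hence $\pi_1^*$ preserves the cohomology of vector bundles.

On a fibre of $\pi_2$, the bundle $\pi_1^*\LL$ is ample and $\pi_1^*\VV\cong\pi_2^*\VV$ is trivial. By the Kodaira vanishing theorem for rational singularities, $R^i\pi_{2*}\pi_1^*(\LL^k\otimes\VV)=0$ for $i\le j$. The Leray spectral sequence for $\pi_2$ gives the claim.
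\end{proof}

Together with Theorem \ref{thm:teleman} (ii), the lemma shows that $Q^j$ is finite-dimensional for $j>0$. It also shows that $Q^j=0$ if and only if $N^j_{\Lambda,\Lambda}=0$ for all $\Lambda$.

\begin{prop}\label{prop:free}
$Q^0$ is a free $A$-module if and only if $Q^j=0$ for $0<j<r$.
\end{prop}

\begin{proof}
The Koszul complex of $\vartheta_0,\dots,\vartheta_r$ on $\MM$ has cohomology only in degree $0$, by the statement on the codimension. Tensor it with $\LL^k\otimes\VV$, take the hypercohomology spectral sequence, and sum over $k$. We obtain
\[
E_2^{-p,j}=\Tor_p^A(Q^j,\C),\qquad d_s:E_s^{-p,j}\to E_s^{-p+s,\,j-s+1},
\]
where $0\le p\le r+1$, and $E_\infty^{-p,j}=0$ for $j<p$.

No nonzero differential leaves $E_s^{-1,0}$. Those that enter it come from subquotients of $\Tor_{j+2}^A(Q^j,\C)$ with $0<j<r$. If these $Q^j$ vanish, then $\Tor_1^A(Q^0,\C)=0$. As $Q^0$ is nonnegatively graded, it is free.

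Conversely, let $j>0$ be least with $Q^j\ne0$, and suppose that $j<r$. Then $\Tor_{r+1}^A(Q^j,\C)$ is the socle of a nonzero finite-dimensional graded module, so it is not zero. No differential enters it, and it does not survive to $E_\infty$. The only differential that can be nonzero on it is $d_{j+1}$, whose target is a subquotient of $\Tor_{r-j}^A(Q^0,\C)$. Since $r-j\ge1$, the module $Q^0$ is not free.
\end{proof}

\subsection{Kostant's theorem}
Comparing this with Theorem \ref{thm:main}, we obtain the analogue for loop groups of Kostant's theorem and of the formula for $K_{\lambda,(l^m)}(q)$ in \cite{KKN}.

\begin{thm}\label{thm:kostant}
For every pointed elliptic curve, the module of conformal blocks $Q^0$ is free over $A$ if and only if the zero weight space $V[0]$ of the chain with the same weights has a good basis $\BB$. In that case $Q^0$ has rank $\dim V[0]$, and its generators have the degrees
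\[
a_0d_0(b)+a_1d_1(b)+\cdots+a_rd_r(b)\qquad(b\in\BB).
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:free} and Theorem \ref{thm:main} (i), both properties are equivalent to the vanishing of $N^j_{\Lambda,\Lambda}$ for all $\Lambda$ and all $0<j<r$. Suppose that they hold. By Theorem \ref{thm:teleman} (ii) and (\ref{eq:count}),
\[
\sum_k q^k\dim H^0(\MM,\LL^k\otimes\VV)=\sum_\Lambda q^{|\Lambda|}N^0_{\Lambda,\Lambda}
=\frac{\sum_{b\in\BB}q^{|d(b)|}}{\prod_{i\in I}(1-q^{a_i})}.
\]
The Hilbert series of a free graded module determines the degrees of its generators.
\end{proof}

\begin{cor}
Let all $m$ marked points carry the same weight $\lambda$. If $m\ge r$, then $Q^0$ is free over $A$ for every $\lambda$. If $1\le m<r$, this fails for $\lambda=\theta$.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:long} and \ref{thm:kostant}.
\end{proof}

\begin{exm}
For $sl_3$ with two adjoint insertions, Example \ref{ex:octet} shows that $Q^0$ is free, with nine generators of level $2$ and one of level $3$. With a single adjoint insertion the Hilbert series is $(3q^2-q^3)/(1-q)^3$, and $Q^0$ is not free.
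\end{exm}

\end{document}
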